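\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem*{assR}{Assumption R}
\newtheorem*{assD}{Assumption D}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\st}{\xrightarrow{st}}

\title{Central limit theorems for discretized occupation time functionals without smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An integral functional of a stochastic process is approximated by the trapezoidal rule. The error, divided by one explicit statistic of the observed function values, is shown to be asymptotically standard normal for every locally bounded Borel function of an elliptic diffusion, in any dimension. This rests on a Berry--Esseen bound with an absolute constant, valid for all reversible Markov processes and all bounded functions, with no mixing assumption. A lower bound shows that no other normalization computed from the observed values has a better worst-case rate. For the occupation time of a smooth domain the asymptotic variance is an explicit multiple of the number of observed boundary crossings.

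\medskip\noindent
\emph{Keywords:} occupation time, reversible Markov process, self-normalization, Berry--Esseen bound, lower bound. \emph{MSC:} 60F05, 60J55, 65D32.
\end{abstract}

\section{Introduction}

Let a process $X$ be observed at the times $t_k=k\Delta_n$, $k=0,\dots,n$, where $\Delta_n=T/n$. For a function $f$ put $Y_k=f(X_{t_k})$. The occupation time functional and its trapezoidal approximation are
\[
\Gamma_T(f)=\int_0^Tf(X_t)\,dt,\qquad
\widehat\Theta_{T,n}(f)=\Delta_n\sum_{k=1}^n\frac{Y_{k-1}+Y_k}{2}.
\]
We ask for the distribution of the rescaled error
\[
M_n=M_n(f)=\Delta_n^{-1}\big(\Gamma_T(f)-\widehat\Theta_{T,n}(f)\big).
\]
The Riemann estimator $\widehat\Gamma_{T,n}(f)=\Delta_n\sum_{k<n}Y_k$ differs from $\widehat\Theta_{T,n}(f)$ only by $\Delta_n(Y_0-Y_n)/2$.

Upper bounds on the error are available for very rough $f$, see \cite{KMN,AC,A21}. Much less is known about its distribution. If $X$ is a continuous It\^o semimartingale with locally bounded drift and c\`adl\`ag volatility $\sigma_t$, and $f\in C^2(\R^d)$, then
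\begin{equation}\label{eq:smooth}
M_n\st\Big(\frac1{12}\int_0^T|\sigma_t^\top\nabla f(X_t)|^2dt\Big)^{1/2}Z
\end{equation}
with an independent standard normal variable $Z$; see \cite[Theorem 6.1.2]{JP} and \cite[Remark 2]{A23}. Altmeyer \cite{A23} asked for the minimal assumptions on $f$. He extended \eqref{eq:smooth} to Sobolev functions of order $s\ge1$, under conditions on $\sigma$ and after an independent random shift of $X$. This leaves out indicator functions, which give the functional its name. For these, the distributional results that we know of are one-dimensional. Ngo and Ogawa \cite{NO} found the rate $\Delta_n^{3/4}$ for scalar diffusions and a half-line. Central limit theorems for the $L^2$-optimal estimator of this occupation time are proved in \cite{IP} for Brownian motion and in \cite{AJP} for stable processes.

Without a gradient, even the order of the error may be random. If $f$ is smooth apart from one jump, the order is $\Delta_n$ on paths that avoid the jump and $\Delta_n^{3/4}$ on paths that cross it. We therefore let the observations determine the normalization. We construct a statistic $\widehat V_n$ of $Y_0,\dots,Y_n$ alone such that
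\[
S_n=M_n/\widehat V_n^{1/2}\st Z
\]
for \emph{every} locally bounded Borel function $f$ and every elliptic diffusion with locally Lipschitz diffusion coefficient and absolutely continuous initial law. Only the event on which $f(X)$ is constant is excluded, and there the error vanishes. This gives confidence intervals that use no knowledge of $f$, of its regularity, of the coefficients or of the dimension. The main step is a non-asymptotic bound for arbitrary reversible Markov processes. In contrast to \cite{A23}, we do not treat non-Markovian volatility, and all limits are taken at a fixed time $T$.

The proof does not identify a limit of the variance. On each dyadic scale of the variance it compares two products of transfer operators. By reversibility, the difference of these operators is small relative to the $L^2$-mass that they dissipate. This takes the place of a spectral gap, and the resulting errors are summable over the scales. Transfer operators in limit theorems go back to Nagaev \cite{Na}. The spectral treatment of reversible processes is due to Kipnis and Varadhan \cite{KV}, and its use for the present error to Altmeyer and Chorowski \cite{AC}. For deviation bounds by Feynman--Kac operators see \cite{Wu}. Estimating a quadrature error from lagged differences is classical in stereology, where a power law for the covariogram is assumed \cite{GC}.

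Section \ref{sec:rev} defines $\widehat V_n$ and treats reversible processes. Section \ref{sec:diff} treats diffusions and occupation times of domains. Section \ref{sec:opt} shows that the Berry--Esseen rate is optimal, and Section \ref{sec:proofs} contains the proofs.

We write $a\lesssim b$ for $a\le Cb$, where $C$ may vary between occurrences. The variable $Z$ is standard normal, is independent of everything else and has distribution function $\Phi$. Stable convergence in law is denoted by $\st$. In particular, $S_n\st Z$ means that $\P(S_n\le x\mid B)\to\Phi(x)$ for all $x$ and all events $B$ of positive probability.

\section{Central limit theorems for reversible processes}\label{sec:rev}

\begin{assR}
$(X_t)_{t\ge0}$ is a jointly measurable stationary Markov process on an arbitrary measurable space, with marginal law $\mu$. Its transition operators form a strongly continuous semigroup $P_t=e^{-tA}$ of self-adjoint operators on $L^2(\mu)$.
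\end{assR}

Under this assumption $\E M_n^2$ equals $n\langle f,\psi(\Delta_nA)f\rangle$ up to a bounded term, where
\begin{equation}\label{eq:psi}
\psi(x)=\coth\frac x2-\frac2x=2\sum_{m\ge1}g_m(1-e^{-x})^m,\qquad
g_m=\int_0^1\Big|\binom s{m+1}\Big|\,ds.
\end{equation}
The numbers $g_1=\frac1{12}$, $g_2=\frac1{24}$, $g_3=\frac{19}{720},\dots$ are the coefficients of Gregory's quadrature formula. Since $\E(Y_j-Y_0)^2=2\langle f,(1-P_{j\Delta_n})f\rangle$, each term of the series can be estimated from lagged differences. Put
\[
Q_{n,j}=\sum_{k=0}^{n-j}(Y_{k+j}-Y_k)^2,\qquad Q_n=Q_{n,1},\qquad
V_{n,L}=\sum_{m=1}^Lg_m\sum_{j=1}^m(-1)^{j+1}\binom mjQ_{n,j}.
\]
Let $L_n=\lceil\sqrt{\log(2+Q_n)}\,\rceil$, and let $\widehat V_n$ be the point of the interval $[Q_n/12,Q_n/2]$ closest to $V_{n,L_n}$. Set $S_n=M_n/\widehat V_n^{1/2}$, with $S_n=0$ if $Q_n=0$.

\begin{thm}\label{thm:rev}
Suppose that Assumption R holds and that $f$ is bounded and measurable.
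\begin{enumerate}
\item[(i)] There is an absolute constant $C$ such that, if $0\le f\le1$, then for all $T>0$, $n\ge1$ and $N\ge16$
\[
\sup_{x\in\R}|\P(S_n\le x)-\Phi(x)|\le\frac C{\log\log N}+\P(Q_n\le N).
\]
\item[(ii)] Fix $T$, and let $\P'\ll\P$ be a probability measure under which $Q_n\to\infty$ in probability. Then $S_n\st Z$ under $\P'$.
\end{enumerate}
\end{thm}

The observable quantity $Q_n$ thus acts as the sample size. Part (i) needs neither ergodicity nor any relation between $T$ and $n$. Part (ii) allows absolutely continuous initial laws, Girsanov transforms and conditioning on events. In (ii) the Riemann estimator may replace the trapezoidal rule.

Assumption R covers reflected Brownian motion in bounded domains, divergence form diffusions with measurable coefficients on a torus, Brownian motions on compact fractals and reversible particle systems. Projecting to a large torus extends (ii) to symmetric L\'evy processes in $\R^d$ with absolutely continuous initial law.

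\begin{rem}[The hypotheses]
For a two-state chain with $T$ fixed, $Q_n$ stays bounded and the limit of $M_n$ is a sum of uniform variables. So some condition on $Q_n$ is needed. Reversibility cannot simply be dropped either. Let $B$ be stationary Brownian motion on $\R/2\pi\mathbb Z$, $\Delta_n=1$ and $f=(1+\cos)/2$. The processes $B_t$ and $B_t+2\pi t$ give identical observations. The limiting variances of $n^{-1/2}M_n$ are nevertheless $(\coth\frac14-4)/8$ and $(\coth\frac14-\frac4{1+16\pi^2})/8$.
\end{rem}

\section{Central limit theorems for diffusions and Borel functions}\label{sec:diff}

For diffusions neither reversibility nor the condition $Q_n\to\infty$ is required.

\begin{assD}
$X$ takes values in $\R^d$ and satisfies $dX_t=b_t\,dt+\sigma(X_t)\,dW_t$ on $[0,T]$. Here $W$ is a $d$-dimensional Brownian motion, $\sigma:\R^d\to\R^{d\times d}$ is locally Lipschitz with invertible values, and $b$ is progressively measurable with $\int_0^T|b_t|^2dt<\infty$ almost surely.
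\end{assD}

Let $\Omega_f$ be the event that $t\mapsto f(X_t)$ is not Lebesgue almost everywhere constant on $[0,T]$.

\begin{thm}\label{thm:diff}
Suppose that Assumption D holds and that $X_0$ has a Lebesgue density. Let $f:\R^d\to\R$ be any locally bounded Borel function. Then $M_n=Q_n=0$ almost surely outside $\Omega_f$. If $\P(\Omega_f)>0$, then
\[
\frac{\Gamma_T(f)-\widehat\Theta_{T,n}(f)}{\Delta_n\widehat V_n^{1/2}}\st Z\qquad\text{under }\P(\,\cdot\mid\Omega_f).
\]
\end{thm}

Hence $\widehat\Theta_{T,n}(f)\pm x\Delta_n\widehat V_n^{1/2}$ is a confidence interval for $\Gamma_T(f)$ of asymptotic level $2\Phi(x)-1$ on $\Omega_f$. Replacing $\widehat V_n$ by $Q_n/2$ gives a conservative interval that is at most $\sqrt6$ times as long. Since $f$ may depend on only some coordinates, elliptic Markovian stochastic volatility models are included. Some condition on $X_0$ is necessary: if $X_0=0$, changing the single value $f(0)$ shifts $M_n$ by a constant.

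Now consider the time spent in a bounded domain $D=\{\gamma>0\}$, where $\gamma\in C^2(\R^d)$ and $\nabla\gamma\neq0$ on $\{\gamma=0\}$. For $f=\I_D$ the statistic $Q_n$ counts the observed crossings of $\partial D$. Let $\mathcal L_t^z$ be the semimartingale local time of $\gamma(X)$ at level $z$, and put
\[
\Lambda=\sqrt{\frac2\pi}\int_0^T\frac{d\mathcal L^0_t}{|\sigma^\top\nabla\gamma|(X_t)}.
\]

\begin{cor}\label{cor:domain}
Suppose that Assumption D holds and that $\P(X_0\in\partial D)=0$. For $f=\I_D$ we have $\Delta_n^{1/2}Q_n\to\Lambda$ in probability and, with Riemann's zeta function,
\[
\Delta_n^{-3/4}\big(\Gamma_T(f)-\widehat\Gamma_{T,n}(f)\big)\st\Big(\frac{\zeta(3/2)}{4\pi}\Lambda\Big)^{1/2}Z.
\]
\end{cor}

On $\{\Lambda>0\}$ the error divided by $\Delta_nQ_n^{1/2}$ is therefore asymptotically normal with variance $\zeta(3/2)/4\pi\approx0.208$, whatever the dimension, the domain and the coefficients.

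\section{Optimality of the rate}\label{sec:opt}

The slow rate in Theorem \ref{thm:rev}(i) comes from estimating the variance, since the normal approximation in Lemma \ref{lem:test} below has a polynomial rate. It is intrinsic to the problem.

\begin{thm}\label{thm:lower}
There is $c>0$ such that for every sufficiently large $n$, with $T=n$, there are two pairs $(X,f)$ with the following properties. Both satisfy Assumption R, $0\le f\le1$ and $\P(Q_n\le\sqrt n)\le1/\log n$. For every measurable $v:\R^{n+1}\to(0,\infty)$, at least one of them satisfies
\[
\sup_{x\in\R}\Big|\P\Big(\frac{M_n}{v(Y_0,\dots,Y_n)^{1/2}}\le x\Big)-\Phi(x)\Big|\ge\frac c{\log\log n}.
\]
\end{thm}

For these pairs Theorem \ref{thm:rev}(i) with $N=\sqrt n$ gives the matching upper bound. So $\widehat V_n$ attains the minimax rate among all normalizations based on $Y_0,\dots,Y_n$.

\section{Proofs}\label{sec:proofs}

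\subsection{Proof of Theorem \ref{thm:rev}}

Let $0\le f\le1$ until the last paragraph of this proof. After a linear change of time we may take $\Delta_n=1$ and $T=n$. All implicit constants are absolute, and $\|\cdot\|$ denotes $L^2$-norms and operator norms.

\subsubsection{Spectral identities}

For $u\in L^2(\mu)$, possibly complex valued, write $u_t=u(X_t)$ and
\[
\cE_t(u)=\langle u,(1-P_t)u\rangle=\tfrac12\|u_t-u_0\|^2.
\]
By the spectral theorem, $\cE_t(u)$ increases and $\cE_t(u)/t$ decreases in $t$. Moreover, $\sup_t\cE_t(u)/t$ is finite exactly for $u\in\dom(A^{1/2})$, and then equals $\|A^{1/2}u\|^2$. The map $t\mapsto u_t$ is continuous in $L^2$, so time integrals are limits of Riemann sums. Stationarity, the Markov property and invariance under time reversal therefore apply to them.

Call a finite signed measure $\nu$ on $[0,\ell]$, $\ell\ge1$, a \emph{contrast} if its total mass is zero. Let $|\nu|$ be its total variation and $\nu(u)=\int u_t\,\nu(dt)$. Then
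\[
\|\nu(u)\|^2=\langle u,v_\nu(A)u\rangle,\qquad v_\nu(x)=\iint e^{-x|s-t|}\nu(ds)\nu(dt).
\]
For $\phi\in L^2(\mu)$ and $s\in[0,\ell]$, Minkowski's inequality gives
\begin{equation}\label{eq:comm}
\|\phi_s\nu(f)-\nu(f\phi)\|\le|\nu|\sqrt{2\cE_\ell(\phi)},\qquad
\|\nu(\phi)\|\le|\nu|\sqrt{2\ell\,\cE_1(\phi)}.
\end{equation}

For an integer $K\ge1$, let $\nu_K$ be Lebesgue measure on $[0,K]$ minus $\frac12\sum_{k=1}^K(\delta_{k-1}+\delta_k)$. Then $M_n=\nu_n(f)$, $|\nu_K|=2K$ and $|\nu_K(f)|\le K$. Writing $y=e^{-x}$, we have
\begin{equation}\label{eq:trap}
\int e^{-tx}\nu_K(dt)=-\tfrac12(1-y^K)\psi(x),\qquad
v_{\nu_K}=K\psi-\tfrac12(1-y^K)\psi^2.
\end{equation}
The first identity is a geometric sum. The second is a direct integration for $K=1$. It follows for all $K$ by induction, because the first gives $v_{\nu_{K+1}}=v_{\nu_K}+v_{\nu_1}+\frac12(1-y^K)(1-y)\psi^2$.

Expanding $(1-y)/x=\int_0^1y^sds$ in powers of $1-y$ proves the series in \eqref{eq:psi}. For $0<s<1$ and $L\ge0$,
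\[
\sum_{m>L}\Big|\binom s{m+1}\Big|=\prod_{k=1}^{L+1}\Big(1-\frac sk\Big)\le(L+2)^{-s}.
\]
Hence $\sum_{m\ge1}g_m=1/2$ and $\sum_{m>L}g_m\le1/\log(L+2)$. With $\psi_L=2\sum_{m\le L}g_m(1-y)^m$ this gives
\begin{equation}\label{eq:psibounds}
\frac{1-y}6\le\psi\le1-y,\qquad 0\le\psi-\psi_L\le\frac{2(1-y)}{\log(L+2)}.
\end{equation}
Finally, write $V_{n,L}=\sum_{j=1}^Lc_{L,j}Q_{n,j}$. The binomial theorem shows that
\begin{equation}\label{eq:coeff}
\sum_j|c_{L,j}|\le2^L,\qquad 2\sum_jc_{L,j}(1-y^j)=\psi_L,\qquad \sum_jj\,c_{L,j}=\frac1{12}.
\end{equation}

\subsubsection{Transfer operators}

For a bounded complex functional $w$ of $(X_t)_{0\le t\le\ell}$, define an operator $R_w$ on $L^2(\mu)$ by
\[
(R_w\phi)(X_0)=\E[w\phi_\ell\mid X_0].
\]
Then $\|R_w\|\le\sup|w|$. By the Markov property, the expectation of a product of functionals $w_1,\dots,w_m$, shifted to consecutive time intervals, is $\int R_{w_1}\cdots R_{w_m}1\,d\mu$. If $w$ is invariant under time reversal of $[0,\ell]$, then $R_w$ is symmetric for the bilinear pairing $(\chi,\phi)=\int\chi\phi\,d\mu$.

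\begin{lem}\label{lem:diss}
Let $\ell>0$ and $J\ge1$. Let $\eta$ and $w$ be functionals on $[0,\ell]$ with $-1\le\eta\le1$, $|w|\le e^{-\eta^2}$ and $|1-w|\le J|\eta|$. Put $\cD(\phi)=\cE_\ell(\phi)+\|\eta\phi_\ell\|^2$. Then
\[
\sum_{j\ge0}\cD(R_w^j\phi)\lesssim J^2\|\phi\|^2.
\]
\end{lem}

\begin{proof}
By orthogonality of conditional expectations,
\[
\|\phi\|^2-\|R_w\phi\|^2=\E[(1-|w|^2)|\phi_\ell|^2]+\|w\phi_\ell-(R_w\phi)_0\|^2.
\]
The first term on the right is at least $\frac12\|\eta\phi_\ell\|^2$. Since $(P_\ell\phi)_0$ is the best predictor of $\phi_\ell$ from $X_0$,
\[
\cE_\ell(\phi)\le\|\phi\|^2-\|P_\ell\phi\|^2\le\|\phi_\ell-(R_w\phi)_0\|^2
\le2\|w\phi_\ell-(R_w\phi)_0\|^2+2J^2\|\eta\phi_\ell\|^2.
\]
Thus $\cD(\phi)\lesssim J^2(\|\phi\|^2-\|R_w\phi\|^2)$, and the sum telescopes.
\end{proof}

For $N\ge1$ put $K=\lfloor N^{1/8}\rfloor$, $\xi=\nu_K(f)$ and $\eta=\xi/\sqrt N$. Note that $|\eta|\le N^{-3/8}$. The next lemma is the core of the proof. Its bound does not depend on the number $m$ of blocks.

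\begin{lem}\label{lem:core}
For $\theta,\tau\in\R$ let $J=1+\theta^2+|\tau|$ and
\[
w=\exp\big(i\theta\eta-(1+i\tau)\eta^2\big),\qquad w'=\exp\big(-(1+i\tau+\theta^2/2)\eta^2\big).
\]
Then $\|R_w^m-R_{w'}^m\|\lesssim J^4N^{-1/16}$ for all $m\ge0$.
\end{lem}

\begin{proof}
Both weights are invariant under time reversal. Both satisfy the hypotheses of Lemma \ref{lem:diss} with $\ell=K$ and $2J$ in place of $J$. We claim that for $\chi,\phi\in L^2(\mu)$
\begin{equation}\label{eq:form}
|(\chi,(R_w-R_{w'})\phi)|\lesssim J^2N^{-1/16}\sqrt{\cD(\chi)\cD(\phi)}.
\end{equation}
The left side is $|\E[\chi_0(w-w')\phi_K]|$. Taylor's formula gives $|w-w'-i\theta\eta|\lesssim J^2|\eta|^3$. By time reversal $\|\eta\chi_0\|=\|\eta\chi_K\|$, so this remainder contributes at most $CJ^2N^{-3/8}\sqrt{\cD(\chi)\cD(\phi)}$.

For the linear term, note that $\E\nu_K(f\chi\phi)=0$ by stationarity. Therefore
\[
\E[\chi_0\xi\phi_K]=\E[\chi_0\nu_K(f\phi)]+\E[\phi_K\nu_K(f\chi)]
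+\int\E[f_t(\chi_0-\chi_t)(\phi_K-\phi_t)]\,\nu_K(dt).
\]
The integral is at most $4K\sqrt{\cE_K(\chi)\cE_K(\phi)}$ in modulus. By \eqref{eq:trap} the first term equals
\[
-\tfrac12\big((1-P_K)\chi,\psi(A)(f\phi)\big).
\]
Here $\|(1-P_K)\chi\|^2\le\cE_K(\chi)$. Since $0\le\psi\le1$, \eqref{eq:trap} also gives $\psi^2\le\psi\le2v_{\nu_K}/K$. Hence, by \eqref{eq:comm},
\[
\|\psi(A)(f\phi)\|^2\le\frac2K\|\nu_K(f\phi)\|^2
\lesssim\frac{\|\xi\phi_K\|^2+K^2\cE_K(\phi)}K\lesssim\frac NK\cD(\phi).
\]
The second term is treated in the same way after time reversal. Altogether
\[
|\E[\chi_0\eta\phi_K]|\lesssim(K^{-1/2}+KN^{-1/2})\sqrt{\cD(\chi)\cD(\phi)},
\]
which proves \eqref{eq:form}. By the symmetry of $R_w$,
\[
(\chi,(R_w^m-R_{w'}^m)\phi)=\sum_{j=0}^{m-1}\big(R_w^j\chi,(R_w-R_{w'})R_{w'}^{m-1-j}\phi\big).
\]
Apply \eqref{eq:form}, the Cauchy--Schwarz inequality and Lemma \ref{lem:diss}.
\end{proof}

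Let $\xi_l$ be $\xi$ shifted in time by $lK$, and define the block variance
\[
\widetilde V_N=\sum_{0\le l<\lfloor n/K\rfloor}\xi_l^2.
\]
To obtain stable convergence we carry along a weight
\begin{equation}\label{eq:Xi}
\Xi=\prod_{k=1}^r\varphi_k(X_{s_k}),\qquad r\ge0,\quad s_k\in[0,n],\quad 0\le\varphi_k\le1.
\end{equation}

\begin{lem}\label{lem:test}
Let $F$ be smooth and supported in $[-\varrho,\varrho]\times[1/2,2]$, where $\varrho\ge1$. With $\bar V=\widetilde V_N/N$,
\[
\big|\E[\Xi F(M_n/\sqrt N,\bar V)]-\E[\Xi F(Z\bar V^{1/2},\bar V)]\big|
\lesssim(r+1)\varrho\|F\|_{C^{11}}N^{-1/16}.
\]
\end{lem}

\begin{proof}
First take $F(s,v)=e^{i\theta s-(1+i\tau)v}$. Replacing $M_n$ by $\sum_l\xi_l$ costs at most $|\theta|K/\sqrt N$. The two expectations are then given by products of contractions, one for each complete block and a common one for the remaining interval. The block weights are $w$ and $w'$ respectively, multiplied by those factors of $\Xi$ that fall into the block.

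At most $r$ blocks receive such a factor. For them the two operators differ by at most $\sup|w-w'|\lesssim JN^{-3/8}$. The other blocks form at most $r+1$ runs, to which Lemma \ref{lem:core} applies. The difference of the expectations is thus $\lesssim(r+1)J^4N^{-1/16}$.

For general $F$, apply Fourier inversion to $e^vF(s,v)$. Its Fourier transform is bounded by $C\varrho\|F\|_{C^{11}}(1+|\theta|+|\tau|)^{-11}$, which is integrable against $J^4$.
\end{proof}

\subsubsection{Comparison of the variances}

Next we show that $\widetilde V_N$ and $\widehat V_n$ are close path by path, and not only in expectation. Call $\sum_k\alpha_kv_{\nu^k}$ the \emph{symbol} of a finite sum $U=\sum_k\alpha_k\nu^k(f)^2$, where the $\alpha_k$ are real and the $\nu^k$ are contrasts on $[0,\ell]$.

\begin{lem}\label{lem:exp}
Suppose that the symbol of $U$ is at most $-(1-e^{-x})$ for all $x\ge0$, and that $\sum_k|\alpha_k||\nu^k|^2\le H$ with $H\ge1$. Then $\|R_{\exp(\kappa U)}\|\le1$ for $\kappa=(32\ell H^2)^{-1}$.
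\end{lem}

\begin{proof}
Let $\chi\in L^2(\mu)$ be real and $s\in\{0,\ell\}$. Put $p^2=\cE_1(f\chi)$ and $q^2=\cE_\ell(\chi)$. By \eqref{eq:comm}, every contrast satisfies
\[
\big|\|\chi_s\nu(f)\|^2-\|\nu(f\chi)\|^2\big|\le|\nu|^2(4\sqrt\ell\,pq+2q^2),\qquad
\|\chi_s\nu(f)\|^2\le4|\nu|^2(\ell p^2+q^2).
\]
The first bound and the assumption on the symbol give
\[
\E[\chi_s^2U]\le-p^2+H(4\sqrt\ell\,pq+2q^2)\le-\tfrac12p^2+10\ell H^2q^2.
\]
Since $|U|\le\sum_k|\alpha_k|\nu^k(f)^2\le H$, the second gives $\E[\chi_s^2U^2]\le4H^2(\ell p^2+q^2)$. From $e^{\kappa U}\le1+\kappa U+\kappa^2U^2$ we obtain
\[
\E[\chi_s^2e^{\kappa U}]\le\|\chi\|^2+\tfrac12\cE_\ell(\chi).
\]
For real $\chi$ and $\phi$, the positive semidefiniteness of $P_\ell$ yields
\[
\|\chi_0-\phi_\ell\|^2=\cE_\ell(\chi)+\cE_\ell(\phi)+\langle\chi-\phi,P_\ell(\chi-\phi)\rangle\ge\cE_\ell(\chi)+\cE_\ell(\phi).
\]
As $e^{\kappa U}\ge1/2$, it follows that
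\[
2\E[\chi_0e^{\kappa U}\phi_\ell]=\E[(\chi_0^2+\phi_\ell^2)e^{\kappa U}]-\E[(\chi_0-\phi_\ell)^2e^{\kappa U}]\le\|\chi\|^2+\|\phi\|^2.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:var}
For $N$ larger than an absolute constant there is an event $\Omega_N$ with $\P(\Omega_N^c)\le1/N$ on which the following holds. With $e_N=Q_n/K+3K^6$, for all $1\le L\le3\sqrt{\log N}$,
\[
|\widetilde V_N-V_{n,L}|\le\frac{Q_n}{\log(L+2)}+e_N,\qquad
\frac{Q_n}{12}-e_N\le\widetilde V_N\le\frac{Q_n}2+e_N.
\]
\end{lem}

\begin{proof}
For large $N$ we have $2^L\le K$. For $j\le L$ the statistic $q_j=\sum_{k=0}^{K-1}(Y_{k+j}-Y_k)^2$ is a functional on $[0,2K]$ with symbol $2K(1-y^j)$. By \eqref{eq:trap} and \eqref{eq:psibounds}, the symbol of $\xi^2$ differs from $K\psi$ by at most $(1-y)/2$. Let $U$ be any of
\begin{gather*}
\pm\Big(\xi^2-\sum_jc_{L,j}q_j\Big)-\Big(\frac1{\log(L+2)}+\frac1K\Big)q_1,\\
\xi^2-\Big(\frac12+\frac1K\Big)q_1,\qquad\Big(\frac1{12}-\frac1K\Big)q_1-\xi^2.
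\end{gather*}
By \eqref{eq:psibounds} and \eqref{eq:coeff}, its symbol is at most $-(1-y)$. Lemma \ref{lem:exp} applies with $\ell=2K$ and $H\lesssim K^2$, so that $\kappa\gtrsim K^{-5}$.

Let $U_l$ be the shift of $U$ by $lK$, for $0\le l<\lfloor n/K\rfloor$. The $U_l$ with even $l$ live on consecutive intervals of length $2K$. Hence $\E\exp(\kappa\sum_{l\text{ even}}U_l)\le1$, and the same holds for odd $l$. Markov's inequality gives
\[
\P\Big(\sum_lU_l>2K^6\Big)\le2e^{-cK}.
\]
The sum of the shifts of $q_j$ differs from $Q_{n,j}$ by at most $K$, so these edge terms contribute at most $K^6$ in total. A union bound over the choices of $U$ completes the proof.
\end{proof}

\subsubsection{Summation over the scales}

Let $N_0$ be a large power of two and $\eps=1/\log\log N_0$. Let $N$ run through the powers of two with $N\ge N_0$. Suppose that $\Omega_N$ occurs and that $\widehat V_n$ or $\widetilde V_N$ lies in $[N/2,2N]$. Then $N/2\le Q_n\le30N$, by the definition of $\widehat V_n$ or by Lemma \ref{lem:var}. Consequently
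\begin{equation}\label{eq:Lrange}
\tfrac13\sqrt{\log N}\le L_n\le3\sqrt{\log N}.
\end{equation}
The two estimates of Lemma \ref{lem:var} now give, with an absolute constant $C_1$,
\begin{equation}\label{eq:close}
|\widetilde V_N-\widehat V_n|\le C_1\eps N,\qquad |(\widetilde V_N/\widehat V_n)^{1/2}-1|\le C_1\eps.
\end{equation}

Fix a smooth $\rho\ge0$ supported in $[1/2,2]$ with $\sum_{k\in\mathbb Z}\rho(2^{-k}v)=1$ for $v>0$. The weight $\omega=\sum_N\rho(\widehat V_n/N)$ lies in $[0,1]$ and equals one if $Q_n\ge12N_0$.

Let $I$ be a half-line. Choose a smooth $h$ with values in $[0,1]$, supported in $[-1/\eps,1/\eps]$, such that
\begin{itemize}
\item $h(s)>0$ and $|t-1|\le C_1\eps$ imply $ts\in I$;
\item $\|h\|_{C^{11}}\lesssim\eps^{-11}$ and $\E h(Z)\ge\P(Z\in I)-C\eps$.
\end{itemize}
This is possible because $\P(|Z-x|\le C\eps(1+|x|))\lesssim\eps$ uniformly in $x$. Put
\[
F(s,v)=\rho(v)h(s/\sqrt v),\qquad d_N=C\eps\I_{\{N/4\le\widehat V_n\le4N\}}+\I_{\Omega_N^c}.
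\]
By \eqref{eq:close},
\begin{gather*}
|\rho(\widetilde V_N/N)-\rho(\widehat V_n/N)|\le d_N,\\
F(M_n/\sqrt N,\widetilde V_N/N)\le\rho(\widehat V_n/N)\I_I(S_n)+d_N.
\end{gather*}
Moreover $\sum_N\E d_N\lesssim\eps$, since $N/4\le\widehat V_n\le4N$ holds for at most five values of $N$. Lemma \ref{lem:test} applies with $\varrho\|F\|_{C^{11}}\lesssim\eps^{-23}$, and $\eps^{-23}\sum_NN^{-1/16}\lesssim\eps$. Therefore
\begin{align*}
\E[\Xi\omega\I_I(S_n)]
&\ge\E h(Z)\sum_N\E[\Xi\rho(\widetilde V_N/N)]-C(r+1)\eps\\
&\ge\P(Z\in I)\,\E[\Xi\omega]-C(r+1)\eps.
\end{align*}
Applying this to $I=(-\infty,x]$ and to its complement gives
\begin{equation}\label{eq:master}
\big|\E\big[\Xi\omega\big(\I_{\{S_n\le x\}}-\Phi(x)\big)\big]\big|\lesssim\frac{r+1}{\log\log N_0}.
\end{equation}

Part (i) follows by taking $\Xi=1$ and $N_0$ maximal such that $12N_0$ does not exceed the number $N$ in the statement. Bounded values of that number are covered by enlarging $C$.

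For (ii), the density of $\P'$ on $\sigma(X_t:t\le T)$ is an $L^1(\P)$-limit of linear combinations of variables of the form \eqref{eq:Xi}. The number $r$ is not affected by the rescaling of time. Fix such an approximation and let $n\to\infty$ in \eqref{eq:master}, using that $\omega\to1$ in $\P'$-probability. Then let $N_0\to\infty$, and finally refine the approximation. This gives $\P'(S_n\le x)\to\Phi(x)$. The same argument applies to $\P'(\,\cdot\mid B)$, so the convergence is stable.

We record a by-product. On $\bigcap_N\Omega_N\cap\{Q_n\ge12N_0\}$ choose $N$ with $\widehat V_n\in[N/2,2N]$, and combine Lemma \ref{lem:var} with \eqref{eq:close}. Letting $N_0\to\infty$ shows that in the setting of (ii), for every fixed $L$,
\begin{equation}\label{eq:fixedL}
\P'\big(|\widehat V_n-V_{n,L}|>2Q_n/\log(L+2)\big)\to0.
\end{equation}

Finally, a bounded $f$ is brought into $[0,1]$ by an increasing affine map. This affects $S_n$ only through $L_n$. The proof used only the property \eqref{eq:Lrange} of $L_n$, which remains true for large $N_0$. \qed

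\subsection{Proof of Theorem \ref{thm:diff}}

\subsubsection{Localization}\label{sec:loc}

Fix $\varrho>0$. Choose a Lipschitz, uniformly positive definite matrix field $a$, of period $4\varrho$ in each coordinate, that equals $\sigma\sigma^\top$ on $[-\varrho,\varrho]^d$. Extend $f$ from this cube to a bounded periodic function. Let $\bar\P$ be the law of the diffusion on the torus with generator $\frac12\operatorname{div}(a\nabla)$ and uniform initial law. It satisfies Assumption R with $\dom(A^{1/2})=H^1$. It solves the well-posed martingale problem with diffusion matrix $a$ and bounded drift $\frac12\operatorname{div}a$.

Let $\tau$ be the first time at which $X$ is outside the open cube or $\int_0^t|b_s|^2ds$ reaches $\varrho$, with $\tau=\infty$ if this does not happen in $[0,T]$. Continue $X$ after $\tau$ by the periodic diffusion. By Girsanov's theorem, an equivalent change of measure turns the drift before $\tau$ into $\frac12\operatorname{div}a$. Since $X_0$ has a density, the law of $X$ under $\P(\,\cdot\mid B)$ is absolutely continuous with respect to $\bar\P$ for every event $B\subset\{\tau>T\}$ of positive probability. Also $\P(\tau>T)\to1$ as $\varrho\to\infty$.

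It therefore suffices to work on the torus with a bounded $f$, and to prove that $S_n\to Z$ in law under every $\P'\ll\bar\P$ with $\P'(\Omega_f)=1$.

Under $\bar\P$ the map $t\mapsto f(X_t)$ is continuous in $L^2$. So if on some event $f(X_t)$ equals a constant for almost every $t$, then on that event it does so almost surely at each fixed $t$. This proves that $M_n=Q_n=0$ outside $\Omega_f$.

\subsubsection{A dichotomy for $Q_n$}

The next lemma shows that $Q_n$ can fail to diverge only on paths along which $f$ agrees with a function of finite energy. The passage to weak limits of killed processes is in the spirit of \cite{BCJ}.

\begin{lem}\label{lem:dich}
Suppose that Assumption R holds, that $f$ is bounded and that $T$ is fixed. For $u\in\dom(A^{1/2})$ let
\[
B(u)=\{f(X_t)=u(X_t)\text{ for almost every }t\le T\}.
\]
There is a sequence $(u^k)$ in $\dom(A^{1/2})$ such that $Q_n\to\infty$ in probability outside $B^*=\bigcup_kB(u^k)$.
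\end{lem}

\begin{proof}
We may assume $0\le f\le1$. Choose the sequence so that $\P(B^*)$ is maximal. Then every $B(u)$ is contained in $B^*$ up to a null set. It suffices to show that any weak $L^2$-limit $\Upsilon$ of a subsequence of $e^{-Q_n}$ vanishes outside $B^*$.

Apply Lemma \ref{lem:diss} with $\ell=\Delta_n$, $\eta=Y_1-Y_0$ and $w=e^{-\eta^2}$. There is $j=j(n)\le n/2$ such that $\phi^n=R_w^j1$ satisfies $\cD(\phi^n)\lesssim1/n$. We have $0\le\phi^n\le1$ and $\cE_{\Delta_n}(f\phi^n)\le2\cD(\phi^n)$. Hence, for each $t\ge\Delta_n$,
\[
\frac{\cE_t(\phi^n)+\cE_t(f\phi^n)}t\le\frac{\cE_{\Delta_n}(\phi^n)+\cE_{\Delta_n}(f\phi^n)}{\Delta_n}\lesssim\frac1T.
\]
Along a further subsequence, $\phi^n$ converges weakly to some $\phi$ with $0\le\phi\le1$. By weak lower semicontinuity of $\cE_t$, both $\phi$ and $f\phi$ belong to $\dom(A^{1/2})$.

Let $(\cF_t)$ be the natural filtration. For $t\le T/2$ let $t_k$ be the first grid point not smaller than $t$. Then $k+j\le n$, and the Markov property gives
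\[
\phi^n(X_{t_k})\ge\E[e^{-Q_n}\mid\cF_{t_k}].
\]
Also $\|\phi^n(X_{t_k})-\phi^n(X_t)\|^2\le2\cE_{\Delta_n}(\phi^n)\to0$. Conditioning on $\cF_t$ and passing to weak limits yields $\phi(X_t)\ge\E[\Upsilon\mid\cF_t]$.

Let $m_*$ be the infimum of this nonnegative martingale over rational $t\le T/2$. Optional stopping gives $\E[\Upsilon\I_{\{m_*<\delta\}}]\le\delta$ for all $\delta>0$, so $m_*>0$ almost surely on $\{\Upsilon>0\}$. By $L^2$-continuity and Fubini's theorem, almost surely $\phi(X_t)\ge m_*$ for almost every $t\le T/2$. Since $Q_n$ is invariant under time reversal, the same argument applies on $[T/2,T]$.

Thus, almost surely on $\{\Upsilon>0\}$, there is a rational $\delta>0$ with $\phi(X_t)\ge\delta$ for almost every $t\le T$. Then $B(u)$ occurs for $u=f\phi/\max(\phi,\delta)$. This $u$ is a Lipschitz function of $(f\phi,\phi)$, so $\sup_t\cE_t(u)/t<\infty$ and $u\in\dom(A^{1/2})$.
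\end{proof}

\subsubsection{Conclusion}

Decompose $\P'$ according to the events of Lemma \ref{lem:dich}. Outside $B^*$, Theorem \ref{thm:rev}(ii) applies. It remains to treat the case $\P'(B(u))=1$ for one $u\in H^1$. By $L^2$-continuity, as in Section \ref{sec:loc}, $M_n$ and $Q_{n,j}$ may then be computed with $u$ in place of $f$.

Put $q(u)=\int_0^T\langle\nabla u,a\nabla u\rangle(X_t)\,dt$. For smooth $u$ we have under $\bar\P$
\begin{equation}\label{eq:H1}
M_n(u)\st(q(u)/12)^{1/2}Z,\qquad Q_{n,j}(u)\to j\,q(u)\ \text{ in probability}.
\end{equation}
The first limit is \eqref{eq:smooth}. The second holds because $Q_{n,j}(u)$ is a sum of $j$ realized quadratic variations of the semimartingale $u(X)$. For every $u\in H^1$, \eqref{eq:trap} and $\psi(x)\le x$ give
\[
\bar\E M_n(u)^2+j^{-1}\bar\E Q_{n,j}(u)+\bar\E q(u)\le5T\|A^{1/2}u\|^2.
\]
Since $M_n$ is linear, and $Q_{n,j}^{1/2}$ and $q^{1/2}$ are seminorms, \eqref{eq:H1} extends to $H^1$ by density. In particular $L_n$ is tight, and \eqref{eq:coeff} gives $\widehat V_n\to q(u)/12$ in $\P'$-probability.

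It remains to check that $q(u)>0$ on $\Omega_f\cap B(u)$. The Lyons--Zheng decomposition \cite[Theorem 5.7.1]{FOT} states that, almost surely for each $t$,
\[
u(X_t)-u(X_0)=\tfrac12(m_t-m'_T+m'_{T-t}).
\]
Here $m$ and $m'$ are continuous martingales started at zero, for the forward and the reversed process respectively, each with total quadratic variation $q(u)$. On $\{q(u)=0\}$ both vanish, and $u(X)$ is almost everywhere constant. Hence $q(u)>0$ $\P'$-almost surely, and $S_n\to Z$ in law under $\P'$. \qed

\subsection{Proof of Corollary \ref{cor:domain}}

We may modify $\gamma$ to be a negative constant outside a neighbourhood of $\overline D$, and localize as in Section \ref{sec:loc}.

The law of $X_0$ may be singular, which we deal with first. Fix $\delta>0$. The periodic diffusion has transition densities, so the localized law of $(X_t)_{\delta\le t\le T}$ is still absolutely continuous with respect to its law under $\bar\P$. The event that $X$ avoids $\partial D$ during $[0,\delta]$ has probability tending to one as $\delta\to0$. On this event, replace the initial piece by a path of the stationary diffusion conditioned to end at $X_\delta$ and to avoid $\partial D$. This changes neither $f(X)$ nor $\Lambda$, and the new law is absolutely continuous with respect to $\bar\P$. So it suffices to prove the corollary under $\bar\P$.

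We claim that for every fixed $j$
\begin{equation}\label{eq:cross}
\Delta_n^{1/2}Q_{n,j}\to\sqrt j\,\Lambda\quad\text{in probability}.
\end{equation}
For scalar diffusions such limits are classical \cite{J98}. Let $h=j\Delta_n$ and $s=\langle\nabla\gamma,a\nabla\gamma\rangle^{1/2}$, and put
\[
p_h(x)=\bar\P_x\big(f(X_h)\ne f(x)\big),\qquad
\tilde p_h(x)=\Phi\Big(-\frac{|\gamma(x)|}{s(x)\sqrt h}\Big).
\]
The process $\gamma(X)$ has bounded drift and volatility $s(X)$, where $s$ is continuous and is positive near $\partial D$. Thus both functions are bounded by $Ce^{-c\gamma^2/h}$, and $p_h-\tilde p_h\to0$ uniformly. Since $\mu(|\gamma|\le z)\lesssim z$,
\[
\int(p_h+\tilde p_h)\,d\mu=O(\sqrt h),\qquad\int|p_h-\tilde p_h|\,d\mu=o(\sqrt h).
\]
The difference $Q_{n,j}-\sum_{k\le n-j}p_h(X_{t_k})$ is a sum of $j$ martingales and has second moment $O(\Delta_n^{-1/2})$. By \eqref{eq:trap}, also $\bar\E M_n(\tilde p_h)^2\le n\|\tilde p_h\|^2=O(\Delta_n^{-1/2})$. Hence
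\[
\Delta_n^{1/2}Q_{n,j}=\Delta_n^{-1/2}\Gamma_T(\tilde p_h)+o_{\bar\P}(1).
\]
Fix $z_0>0$ such that $s$ is bounded below on $\{|\gamma|\le z_0\}$. By the occupation times formula, the main term equals, up to an exponentially small error,
\[
\sqrt j\int_{|z|\le z_0/\sqrt h}\int_0^T\Phi\Big(-\frac{|z|}{s(X_t)}\Big)\frac{d\mathcal L_t^{z\sqrt h}}{s(X_t)^2}\,dz.
\]
The local time is continuous in the level at zero, because $X$ spends no time on $\partial D$. Now \eqref{eq:cross} follows by dominated convergence, since $\int_\R\Phi(-|z|)dz=\sqrt{2/\pi}$.

On $\{\Lambda>0\}$ we thus have $Q_n\to\infty$ and $Q_{n,j}/Q_n\to\sqrt j$. Using $\sqrt j=\frac1{2\sqrt\pi}\int_0^\infty(1-e^{-jx})x^{-3/2}dx$ and \eqref{eq:coeff}, we get
\[
\frac{V_{n,L}}{Q_n}\to\frac1{4\sqrt\pi}\int_0^\infty\psi_L(x)x^{-3/2}dx.
\]
For $-1<z<0$ one has $\int_0^\infty\big(\frac1{e^x-1}-\frac1x+\frac12\big)x^{z-1}dx=\Gamma(z)\zeta(z)$, with Euler's $\Gamma$ \cite[Section 2.7]{Ti}. The bracket equals $\psi(x)/2$. So, by monotone convergence, the limit above tends as $L\to\infty$ to $-\zeta(-1/2)$. This equals $\zeta(3/2)/4\pi$ by the functional equation. By \eqref{eq:fixedL},
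\[
\Delta_n^{1/2}\widehat V_n\to\frac{\zeta(3/2)}{4\pi}\Lambda\quad\text{in probability on }\{\Lambda>0\}.
\]
The same holds on $\{\Lambda=0\}$, since $\widehat V_n\le Q_n/2$. Theorem \ref{thm:diff} now gives the asserted limit for $\Delta_n^{1/4}M_n$. The Riemann estimator differs from the trapezoidal rule by at most $\Delta_n/2$. \qed

\subsection{The lower bound: Proof of Theorem \ref{thm:lower}}

We construct two Gaussian models with almost the same law of the observations but different error variances. Let $L=\lceil3\log_2n\rceil$, and regard $\psi$ as a function of $y=e^{-x}$ on $I=[L^{-9},1/2]$. Its values at $L^{-9}$ and $L^{-3}$ differ by $\frac4{9\log L}+O(L^{-3})$. A polynomial of degree at most $L$ that is bounded by $2$ on $I$ has derivative $O(L^2)$ there, by Markov's inequality for polynomials. Its values at these two points therefore differ by $O(1/L)$. So the uniform distance on $I$ from $\psi$ to the polynomials of degree at most $L$ is $\gtrsim1/\log L$.

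By duality (Chebyshev's alternation theorem) there are finitely supported probability measures $\lambda^\pm$ on $I$ with equal moments up to order $L$, such that $\psi_\pm=\int\psi\,d\lambda^\pm$ satisfy
\[
\psi_+-\psi_-\gtrsim1/\log L,\qquad 1/12\le\psi_\pm\le1.
\]

For each sign let $X$ be a vector of independent stationary Ornstein--Uhlenbeck processes. There is one coordinate with covariance $\lambda^\pm(\{y\})y^{|t|}$ for each atom $y$. There is one further coordinate with covariance $y_0^{|t|}$, where $y_0=\exp(-n^{-1/2})$. Let $G_t$ be the sum of the coordinates. Let $f(X_t)$ be $\frac12+G_t/(2\log n)$, truncated to $[0,1]$.

We have $\E G_t^2=2$ and $\E(G_t-G_s)^2\lesssim|t-s|\log L$. By Gaussian concentration of the supremum on each unit interval, the truncation is inactive on $[0,n]$ with probability $1-O(1/n)$. We may thus work with the observations $\mathbf G=(G_0,\dots,G_n)$ and the error $M=\int G_t\,\nu_n(dt)$.

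The increments of $\mathbf G$ have variance at least one and a uniformly bounded spectral density. Their sum of squares therefore has mean at least $n$ and variance $O(n)$. Chebyshev's inequality gives the claim about $Q_n$.

The covariance matrices $\Sigma^\pm$ of $\mathbf G$ have all eigenvalues at least $1/3$, because $y\le1/2$ on $I$. Their entries differ by at most $2^{-L}\le n^{-3}$. By Pinsker's inequality, the two laws of $\mathbf G$ are within $O(1/n)$ in total variation.

By \eqref{eq:trap}, $\operatorname{Var}M=n\psi_\pm+O(\sqrt n)$ and
\[
\operatorname{Cov}(M,G_k)=-\frac12\int(2-y^k-y^{n-k})\,\psi\,d(\lambda^\pm+\delta_{y_0}).
\]
The vector of these covariances differs from $-\psi_\pm\mathbf e$, where $\mathbf e=(1,\dots,1)^\top$, by a vector of bounded Euclidean norm. The matrix $\Sigma^\pm$ dominates $\Sigma_0=(y_0^{|k-l|})_{k,l}$, and
\[
\mathbf e^\top\Sigma_0^{-1}\mathbf e=1+n\frac{1-y_0}{1+y_0}\lesssim\sqrt n.
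\]
Hence $\operatorname{Var}\E[M\mid\mathbf G]\lesssim\sqrt n$. By joint normality, the law of $(\mathbf G,M)$ is within $O(n^{-1/4})$ in total variation of the law of $(\mathbf G,\sqrt{n\psi_\pm}\,Z)$.

For any $v$, the two laws of the normalized error are therefore within $O(n^{-1/4})$ of the laws of $U$ and $\beta U$, for a single random variable $U$ and $\beta=(\psi_+/\psi_-)^{1/2}$. Suppose that both are within Kolmogorov distance $\delta$ of $\Phi$. Since $\P(U\le1)=\P(\beta U\le\beta)$,
\[
2\delta+O(n^{-1/4})\ge\Phi(\beta)-\Phi(1)\gtrsim\frac1{\log L}\gtrsim\frac1{\log\log n}.
\]
This proves the theorem. \qed

\end{document}
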